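# Four minimal surfaces of genus two, and the enumerative min-max theorem: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu, Li and Wang proved an enumerative min-max theorem. They deduced that every 3-sphere of positive Ricci curvature contains four embedded minimal surfaces of genus two. We give short proofs of both theorems at full strength, starting from the same earlier min-max theory. A double cover defined by the sign of a linking number replaces their use of the Smale conjecture and the space of Hopf links. The sweepout is explicit and has no small parameters, and its cohomology is computed by a Gysin sequence.

## 1. Introduction

Minimal surfaces are closed and embedded. Coefficients are $\mathbb Z_2$ unless stated otherwise. Complexes are finite and may be subdivided. Other terms are recalled in §2. We prove the two main theorems of [CLW2].

**Theorem A.** *Let $(M,\mathbf g)$ be a closed orientable 3-manifold with positive Ricci curvature, and let $g\ge1$. Let $\Phi:(X,Z)\to(\mathcal S_{\le g},\mathcal S_{\le g-1})$ be a Simon–Smith family on a simplicial pair. Suppose $\omega\in H_k(X,Z)$ and $\xi_i\in H^{k_i}(X\setminus Z)$, $1\le i\le n$, satisfy the following.*

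1. *If a relative subcomplex $(Y,\partial Y)\subset(X,Z)$ represents $\omega\frown(\xi_1\cdots\xi_n)$, then $\Phi|_Y$ has no pinch-off deformation into $\mathcal S_{\le g-1}$.*
2. *For each smooth embedded genus $g$ surface $S$ there is $r>0$ such that, for every $i$ and every $k_i$-cycle $C\subset X\setminus Z$ with $\xi_i[C]\neq0$, the family $\Phi|_C$ has no pinch-off deformation to a family $r$-close to $S$ in the $\mathbf F$-distance.*

*Then $M$ contains at least $n+1$ orientable minimal surfaces of genus $g$ and area at most $\max_X\operatorname{area}\Phi$.*

**Theorem B.** *Every Riemannian 3-sphere of positive Ricci curvature contains at least four minimal surfaces of genus two.*

### Previous results

In a 3-sphere of positive Ricci curvature, Wang and Zhou found four minimal spheres [WZ]. Chu and Li found five minimal tori [CL]; see also Li and Wang [LW]. Chu found one minimal surface of every genus [Chu]. To my knowledge, the proofs of Theorems A and B in [CLW2] are the only earlier ones.

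### What is new

The statements are not new. Most of [CLW2] is devoted to Theorem B, and we replace its three long steps.

* **The genus one obstruction.** In [CLW2, §7, Appendix E] this uses Hatcher's proof of the Smale conjecture, the Boyd–Bregman theorem on the space of Hopf links, Dehn's lemma, link groups and configuration spaces. We use only that the linking pairing between the two sides of a genus one surface has rank one (Lemmas 3 and 6). Knottedness plays no role.
* **The family.** In [CLW2, §5] it is built with sufficiently small cut-off functions and analysed by perturbation estimates. Ours is explicit, and its generic members are doubles of planar domains (Proposition 4).
* **The cup product.** In [CLW2, §6] it is computed from the $48\times7$ common zeros of certain equivariant polynomials. We use the Gysin sequence of a circle bundle (Lemma 5).

Theorem B then follows from a single Lusternik–Schnirelmann argument, without passing through Theorem A.

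For Theorem A the gain is smaller. We keep the strategy of [CLW2], but replace its Appendices A and B by a finite-dimensional Sard argument and by excision.

Several ideas are borrowed. The covering scheme is from [CL, CLW2], as is the observation that a certain loop of tori reverses their core circles. Desingularizing quadrics by the second and third Fourier modes, and then rotating them, is from [CLW2]. The linking pairing of the two sides is used in [Chu]. Lemma 1 adapts arguments of White [W2] and Marques–Neves [MN].

We do not reprove the underlying min-max theory. The results we quote are stated in §2, and none of them is proved in [CLW2].

## 2. Definitions and quoted results

We follow [CLW1, §2]. A *punctate surface* is a closed set $S\subset M$ of finite area with two properties:

* Off a finite set, it is a smooth orientable embedded surface.
* After its isolated points are removed, its complement is a disjoint union of two open sets, the *sides*, each having it as boundary.

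Its *genus* is the supremum of the genera of compact subsurfaces of its regular part, where genus is summed over components. Deleting finitely many points does not change the genus. The punctate surfaces of genus at most $g$ form the set $\mathcal S_{\le g}$.

A *Simon–Smith family* assigns a punctate surface $\Phi(x)$ to each point of a complex $X$, so that:

* the area is continuous, and $\{(x,y):y\in\Phi(x)\}$ is closed;
* there are finite sets $P(x)\subset\Phi(x)$ of bounded cardinality, containing the singular points, such that $\Phi(x)\to\Phi(x_0)$ locally smoothly off $P(x_0)$ as $x\to x_0$.

Such families are continuous in the $\mathbf F$-distance, the sum of the flat and varifold distances. Neither this class of families nor the $\mathbf F$-topology depends on the metric. The *width* of $\Phi$ is the infimum of the maximal area over all families obtained from $\Phi$ by ambient isotopies depending continuously on $x$.

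A *pinch-off deformation* of $\Phi$ is a Simon–Smith family $H$ on $[0,1]\times X$ with $H(0,\cdot)=\Phi$, in which each path $H(\cdot,x)$ consists of isotopies, neck-pinches and the shrinking of components to points. It can be restricted to a subcomplex, stopped at a time depending continuously on $x$, or preceded by an isotopy. Beyond this, we use only that **the genus of $H(t,x)$ is nonincreasing in $t$**.

Whether two points outside $\Phi(x_0)$ lie on the same side is decided by the parity of the crossings of a generic path between them. This parity is constant for $x$ near $x_0$. So the sides form a double cover of $X$, whose class we call $\lambda\in H^1(X)$. It is unchanged by deformations. It is the usual Almgren–Pitts class: $\Phi$ is a $k$-sweepout when $\lambda^k\ne0$.

Assume from now on that $\mathrm{Ric}>0$, so minimal surfaces are connected. Given $g\geq1$ and $L$, consider the minimal surfaces of area at most $L$.

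* Let $\mathcal G(\mathbf g)$ consist of those that are orientable of genus $g$.
* Let $\mathcal K(\mathbf g)$ consist of those that are orientable of genus less than $g$, or nonorientable of genus at most $g+1$.

Call $\mathbf g$ *good* if both sets are finite, the members of $\mathcal K$ are nondegenerate, and their areas, together with the area of at most one member of $\mathcal G$, are always linearly independent over $\mathbb Z$. This implies Condition 1 of [CLW1] for every area bound up to $L$.

**(Q1)** [CLW1, Theorem 1.4]. *Let $\mathbf g$ be good, let $\Phi:X\to\mathcal S_{\le g}$ have width in $(0,L]$, and let $r>0$. Then there are a pinch-off deformation $H$ of $\Phi$, distinct orientable minimal surfaces $\Gamma_1,\dots,\Gamma_l$ of genera $g_i\le g$ and area at most $L$, and subcomplexes $D_0,\dots,D_l$ covering $X$, such that:*

* *$H(1,\cdot)$ has genus $0$ on $D_0$, and genus at most $g_i$ on $D_i$;*
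* *for $i\ge1$ there is a continuous $t_i:D_i\to[0,1]$ such that $H(t_i(x),x)$ has genus $g_i$ and is $r$-close to $\Gamma_i$ in the $\mathbf F$-distance.*

**(Q2)** [CLW1, Theorem 1.2]. *If no orientable genus $g$ minimal surface has area at most $\max\operatorname{area}\Phi$, then $\Phi:X\to\mathcal S_{\le g}$ has a pinch-off deformation into $\mathcal S_{\le g-1}$.*

We need (Q2) only for the case of zero width in Theorem A.

**(Q3)** [CL, §§1.1, 3.5]. *A Simon–Smith family of genus zero in $S^3$ has $\lambda^5=0$.*

The reason is that its width in the round metric is at most $4\pi$, by the multiplicity one theorem [WZ], whereas a 5-sweepout has width at least $2\pi^2$ [N].

**(Q4)** [CS; W1, Theorem 3]. *Let $\mathbf g_j\to\mathbf g$ smoothly, with $\mathrm{Ric}_{\mathbf g}>0$. Any sequence of $\mathbf g_j$-minimal surfaces of bounded area and genus has a subsequence converging smoothly, with multiplicity one, to a $\mathbf g$-minimal surface.*

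## 3. The covering, and proof of Theorem A

**Lemma 1.** *If $\mathcal G(\mathbf g)$ is finite, there is a good metric $\mathbf h\le\mathbf g$ of positive Ricci curvature with $\mathcal G(\mathbf h)=\mathcal G(\mathbf g)$.*

*Proof.* Let $U$ be the complement of the union of the members of $\mathcal G(\mathbf g)$. For nonnegative $\varphi_1,\dots,\varphi_N\in C_c^\infty(U)$, put
$$\mathbf g_s=e^{-2\sum s_j\varphi_j}\,\mathbf g .$$
For small $s$ this metric has positive Ricci curvature. By (Q4), each member of $\mathcal G(\mathbf g_s)$ is then close to a member of $\mathcal G(\mathbf g)$, so it misses the supports of the $\varphi_j$. Hence $\mathcal G(\mathbf g_s)=\mathcal G(\mathbf g)$. We make two such perturbations, both with all $s_j>0$.

*Nondegeneracy.* A surface is $\mathbf g_s$-minimal when $\vec H+2\sum s_j\nabla^\perp\varphi_j=0$. At $s=0$ and $\Sigma\in\mathcal K(\mathbf g)$, the linearization is
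$$(\dot s,V)\mapsto J_\Sigma V+2\sum\dot s_j\nabla^\perp\varphi_j,$$
where $J_\Sigma$ is the Jacobi operator. It is onto unless a nonzero Jacobi field is $L^2$-orthogonal to every $\nabla^\perp\varphi_j$.

By unique continuation, $\Sigma$ meets $U$, and a nonzero Jacobi field is nonzero somewhere in $U$. Near such a point we can take $\varphi\ge0$ whose normal derivative is a bump function. So finitely many $\varphi_j$ make the linearization onto. Surjectivity is an open condition and $\mathcal K(\mathbf g)$ is compact, so one finite list works for every $\Sigma$.

By the implicit function theorem, the solutions $(s,\Sigma')$ near $\{0\}\times\mathcal K(\mathbf g)$ form a smooth $N$-manifold. The regular points of its projection to $s$ are the nondegenerate solutions. Choose a small regular value $s$ by Sard's theorem. By (Q4), every member of $\mathcal K(\mathbf g_s)$ is nondegenerate, and there are finitely many of them.

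*Areas.* Rename this metric $\mathbf g$, and write $\mathcal K(\mathbf g)=\{\Sigma_1,\dots,\Sigma_N\}$. Take $\varphi_j\geq0$ supported in a ball in $U$ that meets only $\Sigma_j$, with $\varphi_j\not\equiv0$ and $\nabla^\perp\varphi_j=0$ on $\Sigma_j$.

For small $s$, every $\Sigma_j$ stays minimal and nondegenerate. Also $\mathcal K(\mathbf g_s)$ has no other members, by (Q4) and local uniqueness. The area of $\Sigma_j$ is a strictly decreasing function of $s_j$ alone, so the vector of areas fills an open box. Choose $s$ so that this vector avoids the countably many forbidden affine hyperplanes. ∎

**Proposition 2.** *Let $\Phi:X\to\mathcal S_{\le g}$ have positive width, let $L=\max\operatorname{area}\Phi$, and suppose $\mathcal G(\mathbf g)$ is finite. Then the conclusion of (Q1) holds for every $r>0$, except that the $\Gamma_i$ of genus less than $g$ need not be $\mathbf g$-minimal or obey the area bound.*

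*Proof.* Apply (Q1) to the metric $\mathbf h$ of Lemma 1. The $\mathbf h$-width lies in $(0,L]$ because $\mathbf h\le\mathbf g$. There are finitely many candidates for the $\Gamma_i$, so sufficient closeness for $\mathbf h$ gives $r$-closeness for $\mathbf g$. ∎

*Proof of Theorem A.* If the width is zero, an isotopy makes all areas smaller than that of any minimal surface. Then (Q2) deforms all of $\Phi$ into $\mathcal S_{\le g-1}$, contrary to hypothesis 1. So the width is positive.

Suppose $\#\mathcal G(\mathbf g)\le n$. Apply Proposition 2, with $r$ valid in hypothesis 2 for all members of $\mathcal G(\mathbf g)$. Number the $\Gamma_i$ so that those of genus $g$ are $\Gamma_1,\dots,\Gamma_m$, where $m\le n$. Put $E=D_1\cup\dots\cup D_m$, and let $D$ be the union of the other $D_i$. Genus is nonincreasing, so $E\cap Z=\emptyset$.

Hypothesis 2, applied to $H$ stopped at time $t_i$, gives $\xi_i|_{D_i}=0$ for $1\le i\le m$. Hence $\xi=\xi_1\cdots\xi_n$ vanishes on $E$.

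If $A\subset X$ contains a neighbourhood of $Z$, then $\xi$ acts by cap product on
$$H_*(X,A)\cong H_*(X\setminus Z,A\setminus Z),$$
naturally in $A$. For a thin regular neighbourhood of $Z$, this is the definition of $\omega\frown\xi$. For $A=D$ the action is zero, since $H_*(X,D)\cong H_*(E,E\cap D)$ and $\xi|_E=0$.

Thus $\omega\frown\xi$ maps to zero in $H_*(X,D)$, so it comes from $H_*(D,Z)$. It is therefore represented by some $Y\subset D$. But $H(1,\cdot)$ has genus less than $g$ on $D$, contrary to hypothesis 1. ∎

## 4. A double cover over the genus one locus

Let $S\subset S^3$ be a punctate surface. A *positive link* of $S$ is an unordered pair of real 1-cycles in $S^3\setminus S$ that lie on opposite sides and have positive linking number. Take two positive links $\{\gamma_+,\gamma_-\}$ and $\{\gamma'_+,\gamma'_-\}$, labelled so that $\gamma_+$ and $\gamma'_+$ lie on the same side. Call them *equivalent* if $\operatorname{lk}(\gamma_+,\gamma'_-)>0$.

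**Lemma 3.** *If $S$ has genus one, this is an equivalence relation with exactly two classes, and reversing both cycles exchanges the classes. In any Simon–Smith family in $S^3$, the classes form a double cover of the set of parameters of genus one.*

We call it the *linking cover*.

*Proof.* Let $\Omega_\pm$ be the parts of $S^3\setminus S$ on the two sides. We claim that
$$\operatorname{lk}:H_1(\Omega_+;\mathbb R)\times H_1(\Omega_-;\mathbb R)\to\mathbb R$$
has rank one.

Suppose first that $S$ is smooth. By Mayer–Vietoris, pushing curves off $S$ gives
$$\mathbb R^2\cong H_1(S;\mathbb R)\cong H_1(\Omega_+;\mathbb R)\oplus H_1(\Omega_-;\mathbb R).$$
The pairing is perfect by Alexander duality. So both summands are lines, spanned by push-offs of curves on $S$.

In general, remove small balls about the singular points, with boundaries transverse to $S$. Cap off the resulting circles by disjoint discs in the balls. This gives a smooth surface $S'$ of genus one, which agrees with $S$ and has the same sides outside the balls.

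Any finitely many cycles in $\Omega_\pm$ miss the balls if these are small enough, so the rank is at most one. Curves on $S'$ can be moved off the caps, and their push-offs then lie in $\Omega_\pm$. So the rank is at least one.

Hence $\operatorname{lk}(\gamma_+,\gamma_-)=\phi_+(\gamma_+)\phi_-(\gamma_-)$ for nonzero linear forms $\phi_\pm$. The two classes are "both factors positive" and "both factors negative". They do not depend on which side is called $+$, because $\operatorname{lk}$ is symmetric.

In a Simon–Smith family, a positive link of one surface is a positive link of all nearby surfaces. Equivalence and inequivalence of two given links also persist. This gives compatible local trivializations. ∎

## 5. An explicit family

Write $S^3=\{(u,v)\in\mathbb C^2:|u|^2+|v|^2=1\}$. Let $O$ be the circle $\{v=0\}$, and let $\mathbb D$ be the open unit disc. On $S^3\setminus O$ use the coordinates $(u,\theta)\in\mathbb D\times S^1$ given by
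$$v=\rho e^{i\theta},\qquad \rho=\sqrt{1-|u|^2}.$$

Let $V$ be the six-dimensional space spanned by $Q_0=\operatorname{Re}(u^2)$ and the real affine functions on $\mathbb C^2$. Call $Q\in V$ *monic* if its $Q_0$-coefficient is $1$. A monic $Q$ has a unique expression
$$Q=\operatorname{Re}\big((u-p)^2\big)+\operatorname{Re}(av)+c,\qquad p,a\in\mathbb C,\ c\in\mathbb R .$$
Put $\varepsilon=\max(0,1-|p|-|a|)$. Let $s$ be the point of $[-\varepsilon,\varepsilon]$ nearest to $c$, and put $\eta=\varepsilon-|s|$. Note that $s(c-s)\ge0$.

For $b\in\overline{\mathbb D}$ define
$$F_{Q,b}=q(u)+\rho f(\theta),$$
where
$$
\begin{aligned}
q(u)&=\operatorname{Re}\big((u-p)^2\big)+c-s,\\
f(\theta)&=s+\operatorname{Re}(ae^{i\theta})+\eta\,h_b(\theta),\\
h_b(\theta)&=\operatorname{Re}(be^{2i\theta})+(1-|b|)\cos3\theta .
\end{aligned}
$$
Extend the definition by $F_{tQ,b}=tF_{Q,b}$ for real $t$, and by $F_{Q,b}=Q$ for affine $Q$.

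All these functions lie in the finite-dimensional space $\mathcal U$ of functions $q+\rho f$, where $q$ is a harmonic polynomial of degree at most 2 and $f$ is a trigonometric polynomial of degree at most 3. For monic $Q$, the difference $F_{Q,b}-Q=s(\rho-1)+\eta\rho h_b$ is uniformly bounded. Hence $F:V\times\overline{\mathbb D}\to\mathcal U$ is continuous, including at affine $Q$.

**Proposition 4.** *The sets $\Sigma_{Q,b}=\{F_{Q,b}=0\}$ form a Simon–Smith family of genus at most two on $\mathbb P(V)\times\overline{\mathbb D}$. For $|b|=1$ the genus is at most one, and the set $T_b\subset\mathbb P(V)$ where it equals one is contractible and contains $[Q_0]$.*

*Proof.* For affine $Q$ the zero set is a round sphere, a point or empty. For monic $Q$, put $G=q/\rho$ on $\mathbb D$. Off $O$ the zero set is then
$$\{G(u)+f(\theta)=0\}.$$

**Step 1: the critical points of $G$.** We prove three facts.

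* (a) $G$ has at most ten critical points.
* (b) $sG\ge0$ at every critical point.
* (c) $G+s<0$ at local maxima of $G$, and $G+s>0$ at local minima.

Write $u=(u_1,u_2)$ and $p=(p_1,p_2)$. At a critical point, $\nabla q+2\kappa u=0$, where $2\kappa=q/\rho^2$. Using $u\cdot\nabla q=q-q(0)+u_1^2-u_2^2$, we obtain
$$(1+\kappa)u_1=p_1,\qquad(1-\kappa)u_2=p_2,\qquad 2\kappa=q(0)-u_1^2+u_2^2 .$$
So $\kappa$ is a root of the quintic
$$(2\kappa-q(0))(1-\kappa^2)^2+p_1^2(1-\kappa)^2-p_2^2(1+\kappa)^2 .$$
Each root determines one coordinate of $u$ and the square of the other. This proves (a).

For (b) we may assume $s\ne0$, so $|p|<1$. Direct differentiation gives
$$(u-p)\cdot\nabla G=\psi\,G-\frac{2(c-s)}{\rho},\qquad \psi=1+\frac{1-u\cdot p}{\rho^2}>0. \tag{1}$$
At a critical point, $G$ is therefore a positive multiple of $c-s$. This proves (b).

At a local maximum, $0=\Delta q=\rho\,\Delta G+G\,\Delta\rho$ with $\Delta G\le0$ and $\Delta\rho<0$. So $G\le0$ there. Equality would give the nonconstant harmonic function $q$ a local maximum. Thus $G<0$, and then $s\le0$ by (b). Minima are treated in the same way. This proves (c).

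**Step 2: the Simon–Smith conditions.** First consider $Q=\operatorname{Re}(a_0v)$, whose zero set is a great sphere containing $O$. Every nearby point of $\mathbb P(V)$ is affine or has a monic representative with $|a|>1$. In both cases $F$ is the polynomial itself. So the family converges smoothly there, and we take $P=\emptyset$.

For every other parameter, let $P$ consist of the zeros of $F$ on $O$ and the zeros off $O$ at which $dF=0$. There are at most four of the first kind, since $F|_O$ is a nonzero trigonometric polynomial of degree at most two. For affine $Q$ there is at most one of the second kind.

For monic $Q$, a zero of the second kind requires $\nabla G=0$ and $f'=0$. If $f$ is nonconstant, (a) allows at most $60$ such points. If $f$ is constant, then $a=0$, $\eta=0$ and $f=s$. In this case there are none, because no critical point has $G+s=0$. For $s\ne0$ this follows from (b). For $s=0$ we have $|p|\ge1$, so $\nabla q\neq0$ on $\mathbb D$, which rules out $G=0=\nabla G$.

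Convergence in $\mathcal U$ is uniform on $S^3$ and smooth off $O$. This gives closedness and, by the implicit function theorem, smooth convergence off $P$. The sides are $\{F>0\}$ and $\{F<0\}$, with isolated zeros added to the side that surrounds them.

The zero sets form a semialgebraic family, so they meet affine 2-planes in a bounded number of isolated points. Projecting to the six coordinate planes of $\mathbb R^4$ shows that their area in any ball of radius $r$ is $O(r^2)$, uniformly. Together with smooth convergence off $P$, this shows that the area is finite and continuous.

**Step 3: the genus.** Let $Q$ be monic. A compact subsurface of $\Sigma_{Q,b}\setminus P$ persists under small changes of $F$ in $\mathcal U$. So to bound the genus from above we may perturb $f$, keeping $q$ fixed, and work off $O$.

*Case $\eta=0$.* Here $f=s+\operatorname{Re}(ae^{i\theta})$. Perturb only the coefficient $a$, so that $a\ne0$ and $\pm|a|$ are regular values of $G+s$. Projection to $u$ exhibits the surface as the double, along its boundary, of
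$$A=\{u\in\mathbb D:|G+s|\le|a|\}.$$
By (c), the disc enclosed by any Jordan curve in $A$ lies in $A$. So each component of $A$ is simply connected, hence a closed disc with a possibly empty part of its boundary removed. Its double is planar, so the genus is zero.

*Case $\eta>0$.* Here $|p|<1$ and $s=c$. Put $z=x+iy=(u-p)/\sqrt\rho$. This map is a local diffeomorphism at $p$, sends rays from $p$ to parallel rays from $0$, and tends to infinity at $\partial\mathbb D$. As in (1), $(u-p)\cdot\nabla|z|^2=\psi|z|^2$. So it is a diffeomorphism $\mathbb D\to\mathbb C$, and the surface becomes
$$x^2=y^2-f(\theta).$$

Suppose $f$ has $2j$ zeros, all simple. If $j=0$, the surface is a pair of cylinders. If $j\ge1$, it is the double of $\{(y,\theta):y^2\ge f(\theta)\}$, which is a cylinder with $j$ discs removed. Its genus is then $j-1$.

For small $d\ne0$, the function $f+d$ has only simple zeros. It has at most six of them, and at most four if $|b|=1$. This proves both genus bounds.

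**Step 4: the set $T_b$.** Let $|b|=1$. If the genus is one, Step 3 shows that $\eta>0$, and that both $f+d$ and $f-d$ have four simple zeros for small $d>0$. So $f$ has two positive maxima and two negative minima, and hence four simple zeros. Conversely, $\eta>0$ and four simple zeros give genus one. In particular $[Q_0]\in T_b$.

Rotation of $v$ carries the sets $T_b$ to one another, so take $b=1$. The map $(p,a,c)\mapsto(p,a/\eta,c/\eta)$ is a homeomorphism from $\{\eta>0\}=\{|p|+|a|+|c|<1\}$ onto $\mathbb D\times\mathbb C\times\mathbb R$. Thus $T_1\cong\mathbb D\times\mathcal N$, where $\mathcal N$ is the set of trigonometric polynomials with leading term $\cos2\theta$ and four simple zeros.

List the zeros of a member of $\mathcal N$ as real numbers $\theta_1<\dots<\theta_4<\theta_1+2\pi$. The polynomial is a real multiple of
$$8\prod_{j=1}^4\sin\frac{\theta-\theta_j}{2}=\cos\Big(2\theta-\tfrac12\sum\theta_j\Big)+\text{lower terms},$$
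so $\sum\theta_j\in2\pi\mathbb Z$. Shifting the list by one place changes the sum by $2\pi$. So exactly one listing has sum zero, and for it the multiple is $1$. Hence $\mathcal N$ is homeomorphic to the convex set
$$\Big\{\theta_1<\dots<\theta_4<\theta_1+2\pi,\ \sum\theta_j=0\Big\}.\qquad ∎$$

## 6. Rotating the family

Let $K\subset SO(4)$ be the dihedral group of order eight generated by
$$k_1(u,v)=(iu,-v),\qquad k_2(u,v)=(\bar u,\bar v).$$
It acts on $V$ by $kQ=Q\circ k^{-1}$, and on $\overline{\mathbb D}$ by $k_1b=-b$ and $k_2b=\bar b$.

If $Q$ is monic with parameters $(p,a,c)$, then $-Q\circ k_1$ and $Q\circ k_2$ are monic with parameters $(-ip,a,-c)$ and $(\bar p,\bar a,c)$. Also $h_{-b}(\theta)=-h_b(\theta+\pi)$ and $h_{\bar b}(\theta)=h_b(-\theta)$. It follows that
$$F_{kQ,kb}=F_{Q,b}\circ k^{-1}\qquad(k\in K).$$

Put
$$B=SO(4)/K,\qquad X_0=SO(4)\times_K\mathbb P(V),\qquad X=SO(4)\times_K\big(\mathbb P(V)\times\overline{\mathbb D}\big),$$
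and triangulate the compact manifold $X$. By Proposition 4,
$$\Phi[R,[Q],b]=R(\Sigma_{Q,b})$$
is a Simon–Smith family on $X$ of genus at most two, and of genus at most one on $\partial X$. Let $\tau\in H^2(X,\partial X)$ be the Thom class of the disc bundle $X\to X_0$.

**Lemma 5.** *$\lambda^8\tau\ne0$ in $H^{10}(X,\partial X)$.*

*Proof.* The space $X_0$ is the projectivization of the vector bundle $SO(4)\times_KV$ over $B$. The affine functions give a trivial summand of rank five, because all of $SO(4)$ acts on them. Let $\alpha$ be the first Stiefel–Whitney class of the remaining line bundle, spanned by $Q_0$.

Replacing $Q$ by $-Q$ exchanges the sides $\{F>0\}$ and $\{F<0\}$. So $\lambda$ is the pullback of the tautological class of $X_0$. The projective bundle relation reads $\lambda^6=\alpha\lambda^5$, and gives $\lambda^8=\alpha^3\lambda^5$. By the Leray–Hirsch and Thom isomorphisms, it suffices to show that $\alpha^3\ne0$ in $H^3(B)$.

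Let $\mathrm{Fl}$ be the manifold of pairs $(\ell_3,\ell_4)$ of orthogonal lines in $\mathbb R^4$, and let $\Pi$ be the plane orthogonal to both. Consider the plane bundle
$$\mathcal E=\{\text{trace-free quadratic forms on }\Pi\}\otimes\ell_3$$
over $\mathrm{Fl}$. The group $SO(4)$ acts transitively on its circle bundle.

Put $e_3=(0,1)$ and $e_4=(0,i)$, and consider the point $Q_0\otimes e_3$ over $(\mathbb Re_3,\mathbb Re_4)$. An element of its stabilizer acts on the $u$-plane by one of the eight isometries preserving $\pm Q_0$. That isometry determines its signs on $e_3$ and $e_4$. The stabilizer contains $K$, so it equals $K$.

Thus $B$ is the circle bundle of $\mathcal E$. Since $K$ acts on $Q_0$ and on $e_3$ by the same character, $\alpha$ is the pullback of $\alpha_3$, where $\alpha_j=w_1(\ell_j)$.

If $\Pi$ splits into two orthogonal lines, its trace-free forms split as $\mathbb R\oplus\det\Pi$. Also $\det\Pi\cong\ell_3\otimes\ell_4$. By the splitting principle, $w_2(\mathcal E)=\alpha_3\alpha_4$.

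The manifold $\mathrm{Fl}$ is the projective bundle $\mathbb P(\ell_3^\perp)$ over $\mathbb{RP}^3$. So $H^1(\mathrm{Fl})$ has basis $\alpha_3,\alpha_4$, and $H^3(\mathrm{Fl})$ has basis $\alpha_3^3,\ \alpha_3^2\alpha_4,\ \alpha_3\alpha_4^2$. By the Gysin sequence, the kernel of $H^3(\mathrm{Fl})\to H^3(B)$ is $\alpha_3\alpha_4\,H^1(\mathrm{Fl})$. This does not contain $\alpha_3^3$. ∎

Let $T\subset\partial X$ be the set of boundary parameters of genus one.

**Lemma 6.** *The class of the linking cover of $T$ extends to a class $\nu\in H^1(\partial X)$ whose coboundary is $\delta\nu=\tau$.*

*Proof.* Restrict the projection $\partial X\to SO(4)\times_KS^1$ to $T$. This restriction is a fibre bundle, since rotation of $v$ identifies the sets $T_b$. Its fibre is contractible by Proposition 4. So the class of the linking cover is pulled back from $SO(4)\times_KS^1$, and therefore extends to a class $\nu$ on $\partial X$.

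Since $X_0$ is connected, $H^2(X,\partial X)=\{0,\tau\}$. It therefore suffices to show that $\nu$ is nonzero on the boundary of one fibre disc. Take $R=I$, $Q=Q_0$ and $b=e^{-2i\phi}$, with $0\le\phi\le\pi$. This loop lies in $T$, and along it
$$F=\operatorname{Re}(u^2)+\rho\cos2(\theta-\phi).$$

The function $F$ is positive on the great circle $\gamma_+(t)=(\cos t,e^{i\phi}\sin t)$. It is negative on the orthogonal great circle $\gamma_-=i\gamma_+$. With $\gamma_-$ suitably oriented, these form a positive link that varies continuously with $\phi$. At $\phi=\pi$ both circles have returned with reversed orientation. By Lemma 3, the linking cover is nontrivial on this loop. ∎

## 7. Proof of Theorem B

Suppose a metric of positive Ricci curvature on $S^3$ has at most three minimal surfaces of genus two. The family $\Phi$ of §6 has $\lambda\ne0$, so it has positive width by the isoperimetric inequality. Apply Proposition 2 with $g=2$ and $r$ small.

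Let $W_0$ be the union of $D_0$ and the $D_i$ with $g_i=0$. Let $W_1$ be the union of the $D_i$ with $g_i=1$. At most three pieces remain. After renumbering, and allowing empty pieces,
$$X=W_0\cup W_1\cup D_1\cup D_2\cup D_3 .$$

**Genus zero.** On $W_0$ the family $H(1,\cdot)$ has genus zero. By (Q3), $\lambda^5|_{W_0}=0$.

**Genus two.** Let $i\in\{1,2,3\}$ and fix a side of $\Gamma_i$. For $x\in D_i$, the surface $H(t_i(x),x)$ is close to $\Gamma_i$ in the flat distance. So exactly one of its sides differs from the fixed side by a set of small volume. This trivializes the cover of sides, so $\lambda|_{D_i}=0$.

**Genus one.** For $x\in W_1$, let $I_x$ be the set of times at which $H(t,x)$ has genus one. It is an interval, because genus is nonincreasing. It contains $t_i(x)$ whenever $x\in D_i$ and $g_i=1$.

Pull the linking cover of $H$ back to each such $D_i$ by $x\mapsto(t_i(x),x)$. Over $D_i\cap D_j$, identify the two covers by transport along the segment from $t_i(x)$ to $t_j(x)$ in $I_x$. Since $I_x$ is an interval, these identifications agree on triple overlaps. They define a double cover of $W_1$.

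If $x\in W_1\cap\partial X$, then $\Phi(x)$ has genus at most one and deforms to a surface of genus one. So $0\in I_x$ and $x\in T$. Transport to time $0$ identifies our cover, over $W_1\cap\partial X$, with the linking cover of $\Phi$. Thus $\nu|_{W_1\cap\partial X}$ extends to $W_1$. By Lemma 6, $\tau=\delta\nu$ restricts to zero in
$$H^2(W_1,W_1\cap\partial X)\cong H^2(W_1\cup\partial X,\partial X).$$

**Conclusion.** The class $\lambda^5$ lifts to $H^5(X,W_0)$. The class $\lambda$ lifts to $H^1(X,D_i)$ for $i=1,2,3$. The class $\tau$ lifts to $H^2(X,W_1\cup\partial X)$. The product of these five lifts lies in $H^{10}(X,X)=0$, and it maps to $\lambda^8\tau$. This contradicts Lemma 5. ∎

## References

[Chu] A. C.-P. Chu, *Minimal surfaces with arbitrary genus in 3-spheres of positive Ricci curvature*, arXiv:2508.06019.

[CL] A. C.-P. Chu and Y. Li, *Existence of 5 minimal tori in 3-spheres of positive Ricci curvature*, arXiv:2409.09315.

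[CLW1] A. C.-P. Chu, Y. Li and Zhihan Wang, *Min-max theory and minimal surfaces with prescribed genus*, arXiv:2507.23239 (numbering of the 2026 revision).

[CLW2] A. C.-P. Chu, Y. Li and Zhihan Wang, *An enumerative min-max theorem for minimal surfaces*, arXiv:2601.01736.

[CS] H. I. Choi and R. Schoen, *The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature*, Invent. Math. 81 (1985), 387–394.

[LW] X. Li and Zhichao Wang, *Existence of embedded minimal tori in three-spheres with positive Ricci curvature*, arXiv:2409.10391.

[MN] F. C. Marques and A. Neves, *Morse index of multiplicity one min-max minimal hypersurfaces*, Adv. Math. 378 (2021), 107527.

[N] C. Nurser, *Low min-max widths of the round three-sphere*, PhD thesis, Imperial College London, 2016.

[WZ] Zhichao Wang and X. Zhou, *Existence of four minimal spheres in $S^3$ with a bumpy metric*, arXiv:2305.08755.

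[W1] B. White, *Curvature estimates and compactness theorems in 3-manifolds for surfaces that are stationary for parametric elliptic functionals*, Invent. Math. 88 (1987), 243–256.

[W2] B. White, *The space of minimal submanifolds for varying Riemannian metrics*, Indiana Univ. Math. J. 40 (1991), 161–200.
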